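\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\PCR}{\ensuremath{\mathsf{PCR}}}
\newcommand{\RES}{\ensuremath{\mathsf{RES}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Space}{MSpace}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{A short proof of the space lower bounds for random $3$-CNFs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett, Bonacina, Galesi, Huynh, Molloy and Wollan proved that, with high probability, refuting a random $3$-CNF in $n$ variables takes $\Omega(n)$ monomials of memory in \emph{Polynomial Calculus with Resolution}, and $\Omega(n)$ simultaneously stored clauses of width $\Omega(n)$ in \emph{Resolution}. We give a short proof of both statements, whose only external ingredient is Hall's marriage theorem.

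The new step is a one-page \emph{locality lemma}, proved by choosing a set of variables that maximizes a weighted count of clauses. It replaces the framework of winning strategies, the variant of Hall's Lemma for $\mathsf{VW}$-matchings, the cover game and the analysis of high-degree variables. It applies to every CNF whose adjacency graph expands by a factor greater than $1$.
\end{abstract}

\section{Introduction}

The space of a refutation is the amount of memory needed to follow it when formulas may be erased after use \cite{ET01,ABRW02}. This paper concerns two measures introduced in \cite{ABRW02}. \emph{Monomial space}, for Polynomial Calculus with Resolution (\PCR), counts the distinct monomials in memory. \emph{Total space}, for Resolution (\RES), counts all occurrences of variables in memory. Every unsatisfiable CNF in $n$ variables can be refuted in monomial space $O(n)$ and in total space $O(n^2)$.

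Random $k$-CNFs with a linear number of clauses meet these bounds. For $k\geq4$ this was shown in \cite{BG15,BGT16}, and the case $k=3$ is the main theorem of Bennett et al.\ \cite{BBG17}. Their proof of the monomial space bound has four parts. A theorem of Bonacina and Galesi \cite{BG15} reduces the bound to the construction of a winning strategy made of flippable products of assignments. A variant of Hall's Lemma, proved by discharging, covers clauses by short disjoint paths called $\mathsf{VW}$-matchings. A cover game maintains these paths as the memory changes. Finally, the variables of high degree are counted and covered separately.

Later work addressed parts of this argument. Roberts \cite{Rob16} extended the variant of Hall's Lemma to the optimal expansion factor $5/3$. Bonacina \cite{Bon16} showed that total space is at least quadratic in resolution width, and Galesi, Ko{\l}odziejczyk and Thapen \cite{GKT25} found a simple proof of this. They also bounded monomial space by the square root of width, which gives $\Omega(\sqrt n)$ for random $3$-CNFs. As far as we know, the linear bound has until now been proved only through $\mathsf{VW}$-matchings and the framework of \cite{BG15}.

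\paragraph{Results.}
We reprove the theorem of \cite{BBG17} in full: a random $3$-CNF with $\Delta n$ clauses requires, with high probability, monomial space $\Omega(n/\Delta^2)$ in semantical \PCR\ and total space $\Omega(n^2/\Delta^4)$ in \RES\ (Theorem~\ref{thm:rand}). Only one property of the formula is used. Say that a clause \emph{lies in} a set of variables $U$ if all its variables belong to $U$. For a set of clauses $T$, let $T[U]$ be the set of those that lie in $U$.

\begin{definition}[sparse formula]
Let $r>0$ and $0<\epsilon<1$. A CNF $\phi$ is \dfn{$(r,\epsilon)$-sparse} if $|\phi[U]|\leq(1-\epsilon)|U|$ for every set $U$ of at most $r$ variables.
\end{definition}

\begin{theorem}\label{thm:sparse}
Let $\phi$ be an $(r,\epsilon)$-sparse CNF, and suppose that $s=\epsilon r/8$ is at least $1$.
\begin{enumerate}
\item Over any field, every semantical \PCR\ refutation of $\phi$ has monomial space greater than $s$.
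\item If the clauses of $\phi$ have width at most $s$, then every \RES\ refutation of $\phi$ has a memory configuration with more than $s$ clauses of width greater than $s$.
\end{enumerate}
\end{theorem}

Sparsity follows from any expansion factor above $1$. If $r$ is an integer and every set of $q\leq r$ clauses mentions at least $(1+\delta)q$ variables, then $\phi$ is $(r,\frac{\delta}{1+\delta})$-sparse.

Part 1 follows the scheme of \cite{ABRW02}, on which \cite{FLN15,BG15} also build. One maintains a small satisfiable formula that implies the memory, and after each step one shrinks it by a locality lemma based on Hall's theorem. In those papers the formula, or the family of assignments that replaces it, consists of variable-disjoint pieces. Fitting $3$-clauses into such pieces is what calls for $\mathsf{VW}$-matchings. Our auxiliary clauses may overlap and may have any width. They are only required to obey one counting inequality (Definition~\ref{def:light}). This invariant and its locality lemma (Lemma~\ref{lem:locality}) are the contribution of this paper.

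The other ingredients are known. Satisfying clauses through a matching is standard \cite{AL86,CS88,BSG03}. Passing to a set of maximum deficiency is a classical device of matching theory, and is akin to the closure operation on expanders \cite{AR03}. The proof of part 2 is the argument of \cite{GKT25}, which builds on \cite{BGT16,Bon16}. We give it in full, together with a direct construction of the family of assignments that it needs.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the proof systems and the space measures. Section~\ref{sec:hall} puts Hall's theorem in the form that we use. Sections~\ref{sec:monomial} and~\ref{sec:total} prove the two parts of Theorem~\ref{thm:sparse}. Section~\ref{sec:random} applies it to random $3$-CNFs, whose sparsity is checked by a union bound in Appendix~\ref{app:sparse}.

\section{Preliminaries}\label{sec:prelim}

Fix a finite set $X$ of variables. A \dfn{clause} is a disjunction of literals $x$ or $\neg x$ with $x\in X$, and its \dfn{width} is the number of its literals. A CNF is treated as a set of clauses. We write $\var(\cdot)$ for the set of variables of a clause or of a set of clauses. An \dfn{assignment} is a map $X\to\{0,1\}$. A \dfn{partial assignment} $\rho$ is defined only on a subset $\dom(\rho)$ of $X$. It \emph{satisfies} a clause if it makes some literal true, and \emph{falsifies} it if it makes every literal false.

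A \dfn{\RES\ refutation} of $\phi$ is a sequence $\M_0,\ldots,\M_\ell$ of sets of clauses, the \dfn{memory configurations}, where $\M_0=\emptyset$ and $\M_\ell$ contains the empty clause. Each step erases clauses, or adds a clause of $\phi$, or adds the resolvent $C\vee C'$ of two clauses $C\vee x$ and $C'\vee\neg x$ in memory. The \dfn{total space} is the largest sum of the widths of the clauses in a configuration.

\PCR\ works with polynomials over a field in the variables $x$ and $\bar x$, for $x\in X$. Assignments give $\bar x$ the value $1-x$, and an assignment \emph{satisfies} a polynomial if the polynomial vanishes on it. A clause is encoded by the product of $\bar x$ over its literals $x$ and of $x$ over its literals $\neg x$. The set $tr(\phi)$ consists of the encodings of the clauses of $\phi$ and of the polynomials $x^2-x$ and $x+\bar x-1$, which every assignment satisfies. Conversely, a monomial $m$ determines the clause $C_m$ that contains $\neg x$ when $x$ divides $m$ and contains $x$ when $\bar x$ divides $m$. Thus
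\[
\text{an assignment satisfies } C_m \text{ if and only if it gives } m \text{ the value } 0.
\]

A \dfn{semantical \PCR\ refutation} of $\phi$ is a sequence $\Pi=\M_0,\ldots,\M_\ell$ of sets of polynomials with $\M_0=\emptyset$ and $1\in\M_\ell$. Each $\M_i$ either is $\M_{i-1}$ together with one member of $tr(\phi)$, or is contained in the ideal generated by $\M_{i-1}$. Ordinary \PCR\ refutations are a special case. The \dfn{monomial space} $\Space(\Pi)$ is the largest number of distinct monomials in a configuration. For a set of clauses $T$, we write $T\models\M$ if every assignment that satisfies $T$ satisfies all polynomials in $\M$.

Throughout Sections~\ref{sec:hall}--\ref{sec:total}, we fix $\phi,r,\epsilon,s$ as in Theorem~\ref{thm:sparse}. We will often use the identity
\[
4s=\epsilon r/2 .
\]

\section{Hall's theorem for sets of clauses}\label{sec:hall}

Hall's theorem \cite{Hal35} states that a finite family of sets has distinct representatives if, for every $q$, any $q$ of the sets have at least $q$ elements in their union.

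\begin{lemma}\label{lem:hall}
Let $T$ be a set of at most $r/2$ clauses and $V$ a set of at most $r/2$ variables. Suppose that
\[
|T[U]\setminus T[V]|\leq|U\setminus V|\qquad\text{for all } U\supseteq V \text{ with } |U|\leq r .
\]
Then every assignment can be changed outside $V$ so as to satisfy all clauses of $T\setminus T[V]$.
\end{lemma}

\begin{proof}
Let $S\subseteq T\setminus T[V]$ and $U=V\cup\var(S)$. If $|U|\leq r$, then $|U\setminus V|\geq|S|$ by hypothesis. Otherwise $|U\setminus V|>r/2\geq|S|$. By Hall's theorem we can pick distinct variables outside $V$, one from each clause of $T\setminus T[V]$. Set each of them so as to satisfy its clause.
\end{proof}

The case $V=\emptyset$ gives:
\begin{equation}\label{eq:sat}
\text{if $|T|\leq r/2$ and $|T[U]|\leq|U|$ for all $U$ with $|U|\leq r$, then $T$ is satisfiable.}
\end{equation}

\section{Monomial space for sparse formulas}\label{sec:monomial}

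We show that each configuration of a refutation in small space is implied by a few clauses of $\phi$ together with a set of auxiliary clauses of the following kind.

\begin{definition}[light set]\label{def:light}
A set of clauses $D$ is \dfn{light} if $|D|\leq2s$ and
\begin{equation}\label{eq:light}
|\phi[U]|+2|D[U]|\leq|U|\qquad\text{for all } U \text{ with } |U|\leq r .
\end{equation}
\end{definition}

\begin{lemma}[locality]\label{lem:locality}
Let $\M$ be a set of polynomials with at most $s$ distinct monomials. Suppose that $A\cup D\models\M$, where $A\subseteq\phi$, $|A|\leq r/2-3s$ and $D$ is light. Then $A'\cup D'\models\M$ for some $A'\subseteq\phi$ with $|A'|\leq r/2-4s$ and some light $D'$.
\end{lemma}

\begin{proof}
Let $K$ be the set of clauses $C_m$ for the monomials $m$ of $\M$, so $|K|\leq s$. Among all sets of at most $r$ variables, choose $V$ to maximize
\[
f(V)=|\phi[V]|+|D[V]|+2|K[V]|-|V| ,
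\]
and put
\[
A'=\phi[V],\qquad D'=D[V]\cup(K\setminus K[V]).
\]
In words, we keep what we had inside $V$, and we require every monomial that reaches outside $V$ to vanish. Maximality says that, for all $U\supseteq V$ with $|U|\leq r$,
\begin{equation}\label{eq:max}
|\phi[U]\setminus\phi[V]|+|D[U]\setminus D[V]|+2|K[U]\setminus K[V]|\leq|U\setminus V| .
\end{equation}

\emph{The new sets are small.} Since $f(V)\geq f(\emptyset)\geq0$, inequality \eqref{eq:light} gives
\[
|\phi[V]|+2|D[V]|\;\leq\;|V|\;\leq\;|\phi[V]|+|D[V]|+2|K[V]| .
\]
Hence $|D[V]|\leq2|K[V]|$, and so $|D'|\leq|K[V]|+|K|\leq2s$. By sparsity and the second inequality above,
\[
\epsilon|V|\leq|V|-|\phi[V]|\leq|D[V]|+2|K[V]|\leq4s .
\]
Therefore $|V|\leq r/2$ and $|A'|\leq(1-\epsilon)r/2=r/2-4s$.

\emph{$D'$ is light.} Let $|U|\leq r$. If $|U|\geq r/2$, then $|\phi[U]|+2|D'[U]|\leq(1-\epsilon)|U|+4s\leq|U|$. Otherwise $|U\cup V|\leq r$, and we split the sum $|\phi[U]|+2|D'[U]|$ according to whether a clause lies in $V$. The clauses that lie in $V$ contribute $|\phi[U\cap V]|+2|D[U\cap V]|$, which is at most $|U\cap V|$ by \eqref{eq:light}. The remaining clauses of $D'[U]$ belong to $K$. So the clauses that do not lie in $V$ contribute at most $|U\setminus V|$, by \eqref{eq:max} applied to $U\cup V$. The sum is therefore at most $|U|$.

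\emph{$A'\cup D'$ implies $\M$.} Let $\alpha$ satisfy $A'\cup D'$. The set $T=A\cup D\cup K$ has at most $r/2$ clauses. By \eqref{eq:max} and Lemma~\ref{lem:hall}, some assignment $\beta$ agrees with $\alpha$ on $V$ and satisfies $T\setminus T[V]$. The clauses of $A\cup D$ that lie in $V$ belong to $A'\cup D'$, so $\beta$ satisfies these as well. Thus $\beta$ satisfies $A\cup D$, and hence $\M$.

Now let $m$ be a monomial of $\M$. If $C_m$ lies in $V$, then $m$ has the same value under $\alpha$ and $\beta$, as they agree on $V$. Otherwise $C_m$ belongs both to $D'$ and to $T\setminus T[V]$, so $m$ is $0$ under both. Every polynomial of $\M$ therefore has the same value under $\alpha$ and $\beta$, and $\alpha$ satisfies $\M$.
\end{proof}

Note that a clause of $D$ counts twice in \eqref{eq:light} but only once in $f$. This difference bounds the number of old clauses that survive by twice the number of monomials now in memory, however long the refutation has run.

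\begin{proof}[Proof of Theorem~\ref{thm:sparse}, part 1]
Suppose that $\M_0,\ldots,\M_\ell$ is a refutation of monomial space at most $s$. We find, for each $i$, a set $A_i\subseteq\phi$ with $|A_i|\leq r/2-4s$ and a light set $D_i$ such that $A_i\cup D_i\models\M_i$.

Take $A_0=D_0=\emptyset$; the empty set is light by sparsity. If step $i$ downloads the encoding of a clause $C\in\phi$, let $A=A_{i-1}\cup\{C\}$. Otherwise let $A=A_{i-1}$. In both cases $A\cup D_{i-1}\models\M_i$, and $|A|\leq r/2-3s$ because $s\geq1$. Lemma~\ref{lem:locality} then provides $A_i$ and $D_i$.

By \eqref{eq:light} and \eqref{eq:sat}, the set $A_\ell\cup D_\ell$ is satisfiable. So some assignment satisfies $\M_\ell$, which is impossible since $1\in\M_\ell$.
\end{proof}

\section{Total space for sparse formulas}\label{sec:total}

\begin{definition}[consistent assignment]
A partial assignment $\rho$ is \dfn{consistent} if, for every $T\subseteq\phi$ with $|T|\leq r/2$, some assignment extends $\rho$ and satisfies $T$.
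\end{definition}

The empty partial assignment is consistent by \eqref{eq:sat}. Restrictions of a consistent partial assignment are consistent, and none falsifies a clause of $\phi$. The next lemma supplies the extension property of Atserias and Dalmau \cite{AD08}.

\begin{lemma}[extension]\label{lem:extension}
If $\rho$ is consistent, $\dom(\rho)\subseteq W$ and $|W|\leq4s$, then $\rho$ has a consistent extension with domain $W$.
\end{lemma}

\begin{proof}
Among the sets $V\supseteq W$ with $|V|\leq r$, choose one that maximizes $|\phi[V]|-|V|$. Then $\epsilon|V|\leq|V|-|\phi[V]|\leq|W|\leq4s$, so $|\phi[V]|\leq|V|\leq r/2$. Hence $\rho$ extends to an assignment $\alpha$ that satisfies $\phi[V]$. By maximality, Lemma~\ref{lem:hall} applies to $V$ and any $T\subseteq\phi$ with $|T|\leq r/2$. So $\alpha$ can be changed outside $V$ to satisfy all of $T$. This shows that the restriction of $\alpha$ to $W$ is consistent.
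\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}, part 2, following \cite{GKT25}]
Call a clause \emph{wide} if its width exceeds $s$, and \emph{narrow} otherwise. Suppose that every configuration of a refutation $\M_0,\ldots,\M_\ell$ has at most $s$ wide clauses. Let $j$ be least such that $\M_j$ contains a narrow clause $C$ falsified by some consistent $\rho$. Such a $j$ exists because $\M_\ell$ contains the empty clause. We may assume that $\dom(\rho)=\var(C)$.

For $i<j$, a \emph{witness for $\M_i$} is a consistent extension of $\rho$ that assigns at most $2s$ variables and satisfies all wide clauses of $\M_i$. We claim:
\begin{quote}
$(\star)$\quad If $\sigma$ is a witness for $\M_i$ and $E$ is a resolvent of $E_1,E_2\in\M_i$, then some consistent extension $\tau$ of $\sigma$ satisfies $E$.
\end{quote}
Indeed, Lemma~\ref{lem:extension} gives a consistent $\tau\supseteq\sigma$ that assigns all variables of those premises that are narrow. Since $i<j$, it does not falsify a narrow premise, so it satisfies it. A wide premise is already satisfied by $\sigma$. Thus $\tau$ satisfies $E_1$ and $E_2$, and hence $E$.

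Every $\M_i$ with $i<j$ has a witness, by induction on $i$. For $\M_0$ take $\rho$. A witness survives erasures, and it survives downloads because the clauses of $\phi$ are narrow. When a resolvent is added, take $\tau$ from $(\star)$ and restrict it to $\dom(\rho)$ together with one satisfying variable for each wide clause in memory.

Finally, $C\notin\M_{j-1}$ by the choice of $j$, and $C\notin\phi$ because $\rho$ is consistent. So $C$ is a resolvent of two clauses of $\M_{j-1}$. By $(\star)$, some extension of $\rho$ satisfies $C$. This is a contradiction, since $\rho$ falsifies $C$.
\end{proof}

\section{Space lower bounds for random 3-CNFs}\label{sec:random}

A formula $\phi\sim\mathcal R(n,\Delta,3)$ consists of $\Delta n$ independent clauses, each uniform among the clauses on three distinct variables from a set of $n$. The following standard estimate (compare \cite{CS88,BSG03}) is proved in Appendix~\ref{app:sparse}.

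\begin{lemma}\label{lem:sparse}
Let $\Delta\geq1$ and $r=n/(5000\Delta^2)$. Then $\phi\sim\mathcal R(n,\Delta,3)$ is $(r,\frac13)$-sparse with probability at least $1-2r^{-1/3}$.
\end{lemma}

\begin{theorem}\label{thm:rand}
Let $1\leq\Delta=o(\sqrt n)$, let $\phi\sim\mathcal R(n,\Delta,3)$, and put $s=n/(120000\Delta^2)$. With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item Over any field, every semantical \PCR\ refutation $\Pi$ of $\phi$ has $\Space(\Pi)>s$.
\item Every \RES\ refutation of $\phi$ has a memory configuration with more than $s$ clauses of width greater than $s$, and so has total space greater than $s^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The parameter $r$ of Lemma~\ref{lem:sparse} tends to infinity. So $\phi$ is $(r,\frac13)$-sparse with probability $1-o(1)$, and $s=r/24\geq3$ for large $n$. Apply Theorem~\ref{thm:sparse} with $\epsilon=\frac13$.
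\end{proof}

For a constant $\Delta$ above the unsatisfiability threshold we have $s=\Omega(n)$, and Theorem~\ref{thm:rand} is the main theorem of \cite{BBG17} (Theorem 5.3 in the arXiv version).

\appendix

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

Fix an integer $u$ with $1\leq u\leq r$, and let $q=\lceil 2u/3\rceil$. A random clause lies in a given set of $u$ variables with probability $\binom u3/\binom n3\leq(u/n)^3$. So the probability that at least $q$ clauses lie in some set of $u$ variables is at most
\[
\binom nu\binom{\Delta n}{q}\Big(\frac un\Big)^{3q}
\leq\Big(\frac{en}{u}\Big)^{u}\Big(\frac{e\Delta u^3}{qn^2}\Big)^{q}
\leq\Big(\frac{en}{u}\Big)^{u}\Big(\frac{5\Delta u^2}{n^2}\Big)^{2u/3}
=\Big(\frac{25e^3\Delta^2u}{n}\Big)^{u/3}.
\]
The second inequality uses $q\geq2u/3$, $3e/2<5$ and $5\Delta u^2/n^2<1$. Since $25e^3<5000/8$ and $1\leq u\leq r$, the last expression is at most
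\[
\Big(\frac{u}{8r}\Big)^{u/3}\leq 2^{-u}\Big(\frac ur\Big)^{1/3}\leq u\,2^{-u}\,r^{-1/3}.
\]
As $\sum_{u\geq1}u2^{-u}=2$, the formula fails to be $(r,\frac13)$-sparse with probability at most $2r^{-1/3}$. \qed

\end{document}
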